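\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The optimal rate of convergence to the oracle distribution\\ and the limits of refinement by the bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Lahiri [\emph{Ann. Statist.} \textbf{41} (2013) 1232--1259] found the rate at which the Adaptive LASSO approaches the oracle distribution and proved that its bootstrap is second order correct. They assumed that the nonzero coefficients are well separated from zero. We drop this assumption and determine the best accuracy that any procedure can achieve when the $s$ nonzero coefficients are drawn independently from unknown smooth densities. Up to constants, it is
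\[
\min\bigl\{s(\log n/n)^{1/2},\ (s/n)^{1/2}\log n,\ n^{-1/4}(\log n)^{3/4}\bigr\}.
\]
An Adaptive LASSO attains this rate for every support, for a large class of fixed designs with polynomially many covariates, and for $s$ up to order $n/\log n$. Thus the oracle distribution remains valid far beyond the range in which the coefficients can be separated from zero. Conversely, already for simple well conditioned designs, no estimator, no bootstrap of an oracle efficient estimator and no equal-tailed confidence interval of oracle length does better. In particular, second order correctness on average is incompatible with oracle efficiency. When $s/\sqrt n\to\infty$, the error exceeds every multiple of $n^{-1/4}$ for all but a vanishing fraction of coefficient vectors.
\end{abstract}

\section{Introduction}

We observe
\begin{equation}\label{model}
y=X\beta+\ep,
\end{equation}
where $X$ is a nonrandom $n\times p$ matrix and $\ep$ has independent, identically distributed components. The support $S$ of $\beta$ is unknown and has at most $s$ elements. The Adaptive LASSO (ALASSO) of Zou (2006) minimizes
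\[
\|y-Xu\|^2+\sum_{j=1}^p w_j|u_j|,
\]
with weights $w_j$ that are small where a preliminary estimate of $\beta_j$ is large. Its appeal is the oracle property [Fan and Li (2001)]: it has the same limit law as the least squares estimator that is told $S$. This promises confidence intervals (CIs) as short as those of the oracle.

Chatterjee and Lahiri (2013) asked how accurate such intervals are. They showed that the error of the oracle approximation is at best of order $n^{-1/2}$, and that the residual bootstrap reduces it to $o_p(n^{-1/2})$ or even $O_p(n^{-1})$. These results need the \emph{beta-min condition} $\min_{j\in S}|\beta_j|\ge Kn^{-b}$ with $b<1/2$. This is a serious restriction when $s$ grows. If the nonzero coefficients are spread smoothly over an interval that contains zero, the smallest of them has order $1/s$, so the condition fails as soon as $s$ is of order $\sqrt n$. It cannot simply be deleted, since in the worst case over $\beta$ the oracle approximation does not converge at all [Leeb and P\"otscher (2005)].

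Neither theory says what happens at an ordinary coefficient vector. We answer this question. The support and the design stay fixed, and the nonzero coefficients are drawn once from smooth densities, which the statistician does not know. For the resulting $\beta$, let $\Delta_n(\beta)$ be the distance between the sampling distribution of an estimator and the oracle distribution. Thus $\Delta_n(\beta)$ is the usual frequentist error, and errors at different values of $\beta$ cannot cancel when it is averaged. Put
\begin{equation}\label{rate}
r(s,\ell)=\min\Bigl\{\frac{s\ell}{\sqrt n},\ \frac{\sqrt s\,\ell^2}{\sqrt n},\ \frac{\ell^{3/2}}{n^{1/4}}\Bigr\},
\qquad r_n=r\bigl(s,\sqrt{\log n}\bigr).
\end{equation}

Our first finding is that the oracle approximation survives. Theorem~\ref{upper} shows that an ALASSO has $\E\Delta_n(\beta)=O(r_n)$, for $p$ polynomial in $n$ and $s$ up to order $n/\log n$. In the upper part of this range, a growing number of nonzero coefficients lie below the noise level.

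Our second finding is that $r_n$ is optimal, logarithms included. Theorem~\ref{lower} gives a matching lower bound for all estimators. So for $s\ge\sqrt n$ the rate of convergence to the oracle distribution is $n^{-1/4}(\log n)^{3/4}$.

Our third finding is that resampling cannot remove this error. Theorem~\ref{boot} extends the lower bound to every estimate of the sampling distribution and to every CI whose length is close to the oracle's. Even with two covariates, the average one-sided coverage error of such a CI is not $o(n^{-1/2})$. For $s/\sqrt n\to\infty$, Theorem~\ref{typical} shows that the error is of larger order than $n^{-1/4}$ at most coefficient vectors, so it is not caused by a few exceptional ones.

The exponent $1/4$ has a simple explanation. Ignoring logarithms, a fraction $n^{-1/2}$ of the nonzero coefficients cannot be told from zero. An efficient procedure has to discard the zero coefficients, and so it discards these too. The resulting biases have random signs, and their sum is of order $n^{-1/4}$ standard errors. For the upper bound we must show that this cancellation persists for a nonlinear estimator in a correlated design. For the lower bound we must show that no correction can estimate the bias without losing efficiency.

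Section~\ref{sec2} gives the conditions and the estimator. Section~\ref{sec3} treats the oracle approximation, Section~\ref{sec4} treats the bootstrap and CIs, and Section~\ref{sec5} contains all proofs.

We close this section with related work. Higher order results under beta-min conditions were extended to the perturbation bootstrap by Das, Gregory and Lahiri (2019). The failure of uniformity was analysed by Leeb and P\"otscher (2005, 2008), P\"otscher (2009) and P\"otscher and Schneider (2009). Our lower bounds can be read as sharp average-case versions of their results. Debiased estimators [Zhang and Zhang (2014), van de Geer et al.\ (2014)] are uniformly valid, but they do not in general attain the oracle variance. With an unknown design covariance, uniform root-$n$ inference requires $s=O(\sqrt n/\log p)$ in the regime studied by Cai and Guo (2017). Larger $s$ has been reached for Gaussian designs with known or sparse precision matrix [Javanmard and Montanari (2018), Bellec and Zhang (2022)], and Li (2020) relaxes the sparsity condition when most nonzero coefficients are strong. Beyond order $n/\log(p/s)$, estimation itself deteriorates rapidly [Verzelen (2012)]. The use of generic signals to avoid worst-case barriers for the LASSO is due to Tropp (2008) and Cand\`es and Plan (2009), who randomize the support and signs. We know of no earlier optimal rate for the oracle approximation over all procedures.

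\section{Preliminaries and the regularity conditions}\label{sec2}

\subsection{Theoretical set up}

It is convenient to rescale. Put $Z=X/\sqrt n$, $\theta=\sqrt n\,\beta$ and $G=Z'Z$, so that $y=Z\theta+\ep$. We take the error variance to be one. Subscripts select columns of $Z$, blocks of square matrices and entries of vectors. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm. We write $\pr_\beta,\E_\beta$ for probabilities and expectations given $\beta$, and $\pr,\E$ when $\beta$ is averaged too.

Let $\Omega=(G_{SS})^{-1}$. The oracle estimator of $\theta_S$ is $t=\Omega Z_S'y$. Let $D$ be a $q\times p$ matrix, with $q$ fixed, such that $D_S$ has rank $q$. The oracle distribution is $N(0,\Sigma_S)$, where $\Sigma_S=D_S\Omega D_S'$. For an estimator $\hat\theta=\sqrt n\,\hat\beta$, define
\[
\Delta_n(\beta)=\sup_F\bigl|\pr_\beta\{D(\hat\theta-\theta)\in F\}-N(0,\Sigma_S)(F)\bigr|,
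\]
where $F$ runs over the convex Borel subsets of $\R^q$. When $1\in S$, let $v_S=\Omega_{11}$ be the oracle variance for the first coefficient.

\subsection{Conditions}

Fix $a\ge1$ and $K\ge4$. The upper bounds use the following conditions, in which $c_0>0$ is a small constant depending only on $a$ and $K$.

\begin{itemize}
\item[(C.1)] We have $p\le n^a$, $1\le s\le n/\log n$ and $\max_j\|Z_j\|\le1$. There is an $n\times p$ matrix $U$ such that, for every index set $J$ with $|J|\le3s$,
\[
\|Z_J\|\le K,\qquad \|U_J\|\le K,\qquad \|U_J'Z_J-I\|\le c_0 .
\]
\item[(C.2)] The errors have mean zero and variance one. For every convex $1$-Lipschitz function $f$ on $\R^n$ and every $x>0$,
\[
\pr\{|f(\ep)-\E f(\ep)|>x\}\le2e^{-x^2/K}.
\]
\item[(C.3)] The set $S$ is nonrandom and $1\le|S|\le s$. The coefficients $\beta_j$, $j\in S$, are independent of each other and of $\ep$. On $[-1/K,1/K]$, the law of each has a density $f_j$ that is bounded by $K$ and $K$-Lipschitz.
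\end{itemize}

Condition (C.1) holds in three standard situations. If $p\le n$ and $G$ is well conditioned, take $U=ZG^{-1}$. If $Z$ has a small restricted isometry constant, take $U=Z$. If the rows of $X$ were drawn from a suitably scaled Gaussian law with any well conditioned covariance $\Gamma$, take $U=Z\Gamma^{-1}$. In the last case the usual net argument gives (C.1) with high probability when $s\log p/n$ is small, and $\Gamma^{-1}$ need not be sparse.

Condition (C.2) holds for normal errors and for all bounded errors [Talagrand (1996)], so lattice laws are allowed. Condition (C.3) restricts the coefficients only near zero. It covers nonrandom coefficients larger than $1/K$, and it covers an arbitrary vector on $S$ after a normal perturbation of fixed variance.

The lower bounds concern one coefficient, so there $D=(1,0,\dots,0)$. For $A\subset\{2,\dots,p\}$ put $A^+=A\cup\{1\}$. For $j\notin A^+$, let $\gamma_j(A)$ be the coefficient of $Z_1$ in the least squares regression of $Z_j$ on $Z_{A^+}$.

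\begin{itemize}
\item[(C.4)] The errors are $N(0,1)$, and there is a set $\cJ\subset\{2,\dots,p\}$ of size $m\ge1$ with the following properties.
\begin{itemize}
\item[(i)] The eigenvalues of $G_{\cJ^+\cJ^+}$ lie in $[1/K,K]$.
\item[(ii)] For each $A\subset\cJ$ with $|A|\le3m/4$, at least $m/K$ indices $j\in\cJ\setminus A$ satisfy $|\gamma_j(A)|\ge1/(K\sqrt m)$.
\item[(iii)] The coefficients are independent of each other and of $\ep$. The law of $\beta_1$ is $N(0,1)$. For $j\in\cJ$, $\beta_j$ is zero with probability $1/2$ and $N(0,1)$ otherwise. All other coefficients vanish.
\end{itemize}
\end{itemize}

Part (ii) says that the first covariate is weakly correlated with many of the others, so that knowing $S$ reduces the variance. For example, let $p=m+1\le n$, let $Z_2,\dots,Z_p$ be orthonormal, and let $\|Z_1\|=1$ and $Z_1'Z_j=1/(2\sqrt m)$. The eigenvalues of $G$ lie in $[1/2,3/2]$, and
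\begin{equation}\label{example}
\gamma_j(A)=\frac1{2\sqrt m\,\{1-|A|/(4m)\}} .
\end{equation}
This design satisfies (i) and (ii), and it satisfies (C.1) if $s=m+1\le n/\log n$. The law in (iii) is a mixture, over $S$, of laws that satisfy (C.3).

\subsection{The estimator}

Put $\lambda_0=4\{K^3(a+1)\log n\}^{1/2}$ and $\lambda=3\lambda_0$. Define
\[
\chi(x)=\sgn(x)\min\{|x|,(2\lambda_0-|x|)_+\},\qquad \eta(x)=x-\chi(x),
\]
and apply these functions to vectors entry by entry. Let $H_s$ keep the $s$ entries of largest modulus and set the rest to zero. Starting from $u^0=0$, iterate
\begin{equation}\label{iter}
u^{k+1}=H_s\,\eta\bigl(u^k+U'(y-Zu^k)\bigr)
\end{equation}
for $\lceil\log_2\{n(1+\|y\|)\}\rceil$ steps. The result is the initial estimator $\tilde\theta$. This is a variant of iterative hard thresholding [Blumensath and Davies (2009)]. For $U=ZG^{-1}$ it is simply thresholded least squares.

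Let $\hat A=\{j:|\tilde\theta_j|>\lambda\}$, and let $\check\theta$ be the least squares estimator that uses the columns in $\hat A$. Our ALASSO is
\begin{equation}\label{alasso}
\hat\theta=\operatorname*{argmin}_u\Bigl\{\frac12\|y-Zu\|^2+\sum_jw_j|u_j|\Bigr\},\qquad
w_j=\begin{cases}\infty,&|\tilde\theta_j|\le\lambda,\\ (6\lambda-|\check\theta_j|)_+,&\lambda<|\tilde\theta_j|\le8\lambda,\\ 0,&|\tilde\theta_j|>8\lambda,\end{cases}
\end{equation}
with $\infty\cdot0=0$. Weights that vanish for large estimates go back to Zou and Li (2008), and the linear shape used here is that of Zhang (2010). The estimator does not depend on $S$, $D$ or the densities $f_j$.

\section{Rates of convergence to the oracle distribution}\label{sec3}

For nonnormal errors the oracle estimator is itself only approximately normal. Its error is governed by
\[
L_n=\sum_{i=1}^n\bigl\|\Sigma_S^{-1/2}D_S\Omega z_i\bigr\|^3,
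\]
where $z_i'$ is the $i$th row of $Z_S$. Under the usual third moment condition on the design, $L_n=O(n^{-1/2})=o(r_n)$. For normal errors we set $L_n=0$.

\begin{theorem}\label{upper}
There are constants $c_0,n_0$, depending only on $(a,K)$, and $C$, depending only on $(a,K,q)$, with the following property. If $n\ge n_0$ and {\rm(C.1)--(C.3)} hold, then the estimator \eqref{alasso} vanishes outside $S$ with probability at least $1-C/n$, and
\[
\E\Delta_n(\beta)\le C(r_n+L_n).
\]
\end{theorem}

By Markov's inequality, the coefficient vectors at which the oracle approximation errs by more than $x$ have probability at most $C(r_n+L_n)/x$. The next result shows that the rate cannot be improved. Here and in Section~\ref{sec4}, procedures may be randomized and may use the design, the error law and the law of $\beta$.

\begin{theorem}\label{lower}
There are constants $c,n_0>0$, depending only on $K$, such that under {\rm(C.4)} and for $n\ge n_0$, every estimator satisfies
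\[
\E\Delta_n(\beta)\ge c\,r\bigl(m,\sqrt{\log n}\bigr).
\]
\end{theorem}

\begin{remark}
Take normal errors and $2\le s\le n/\log n$. By the example \eqref{example}, the two theorems determine the optimal value of $\E\Delta_n(\beta)$, in the worst case over (C.1) and (C.3), up to a constant factor. There are three regimes:
\[
r_n=\begin{cases}
s(\log n)^{1/2}n^{-1/2},& s\le\log n,\\
s^{1/2}(\log n)\,n^{-1/2},&\log n\le s\le(n/\log n)^{1/2},\\
(\log n)^{3/4}n^{-1/4},& s\ge(n/\log n)^{1/2}.
\end{cases}
\]
In each of them $r_n$ is of larger order than the first Edgeworth term. The rate stops deteriorating near $s=\sqrt n$, which is where the beta-min condition begins to fail.
\end{remark}

\section{Accuracy of the bootstrap}\label{sec4}

\subsection{Lower bounds for all resampling methods}

Let $\hat\theta_1$ be any estimator, $\hat\sigma$ any positive statistic, and $\hat H$ any distribution function computed from the data. Put
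\[
\Delta_n^*(\beta)=\E_\beta\sup_x\bigl|\hat H(x)-\pr_\beta\{(\hat\theta_1-\theta_1)/\hat\sigma\le x\}\bigr| .
\]
This includes the residual, perturbation and iterated bootstraps, with or without studentization. A bias correction can be absorbed into $\hat\theta_1$.

Fix $\alpha\in(0,1/2)$ and let $z_\alpha=\Phi^{-1}(1-\alpha)$. For a CI $[\theta_L,\theta_U]$ for $\theta_1$, define the coverage error and the length relative to the oracle by
\[
e_n(\beta)=|\pr_\beta(\theta_1<\theta_L)-\alpha|+|\pr_\beta(\theta_1>\theta_U)-\alpha|,
\qquad
\Lambda_n=\E\,\frac{\theta_U-\theta_L}{2z_\alpha\sqrt{v_S}} .
\]
Second order accuracy means that these one-sided errors are $o(n^{-1/2})$; see Hall (1992).

\begin{theorem}\label{boot}
There are constants $c,\rho_0,n_0>0$, depending only on $(K,\alpha)$, with the following property. Assume {\rm(C.4)}, $n\ge n_0$ and $0<\rho\le\rho_0$, and put $\ell=\{\log\min(n,1/\rho)\}^{1/2}$.
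\begin{itemize}
\item[\rm(a)] If $\E\Delta_n(\beta)\le\rho$, then $\E\Delta_n^*(\beta)\ge c\,r(m,\ell)$.
\item[\rm(b)] If $\Lambda_n\le1+\rho$, then $\E e_n(\beta)\ge c\,r(m,\ell)$.
\end{itemize}
\end{theorem}

If $\rho$ decays like a power of $n$, these bounds have the order of $r_n$ with $s=m+1$. Even for the fixed value $\rho=\rho_0$ they are of order $\min\{(m/n)^{1/2},n^{-1/4}\}$. Hence a CI that is second order accurate on average must be longer than the oracle's by a fixed factor. Some restriction on length is necessary, since the least squares interval based on all columns in $\cJ^+$ is exact.

For bounded $m$, the average error may come from a small set of coefficient vectors. For large $m$ it is present almost throughout.

\begin{theorem}\label{typical}
Assume {\rm(C.4)} with $K$ fixed and $m/\sqrt n\to\infty$.
\begin{itemize}
\item[\rm(a)] If $\E\Delta_n(\beta)\to0$, then $n^{1/4}\Delta_n(\beta)\to\infty$ in probability. If also $\E\Delta_n^*(\beta)\to0$, then $n^{1/4}\Delta_n^*(\beta)\to\infty$ in probability.
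\item[\rm(b)] If $\limsup\Lambda_n\le1$ and $\E e_n(\beta)\to0$, then $n^{1/4}e_n(\beta)\to\infty$ in probability.
\end{itemize}
\end{theorem}

\subsection{An interval that attains the bound}

Normal critical values already give the optimal order. Let $\hat v$ be the diagonal entry of $(G_{\hat A\hat A})^{-1}$ for the first covariate, with $\hat v=0$ if $1\notin\hat A$. Let
\[
\hat\sigma=\min\bigl\{K,\ \|y-Z\check\theta\|/(n-|\hat A|)^{1/2}\bigr\}.
\]

\begin{theorem}\label{ci}
Assume the conditions of Theorem~\ref{upper}, with $1\in S$ and $D=(1,0,\dots,0)$. Then the interval $\hat\theta_1\pm z_\alpha\hat\sigma\sqrt{\hat v}$, centered at \eqref{alasso}, satisfies
\[
\Lambda_n\le1+C(\log n/n)^{1/2},\qquad \E e_n(\beta)\le C(r_n+L_n),
\]
where $C$ depends only on $(a,K,\alpha)$.
\end{theorem}

\begin{remark}
These results do not contradict those of Chatterjee and Lahiri (2013), whose conditions exclude the small coefficients that drive our bounds. They also leave some questions open. We obtain orders and not leading constants. Our bounds for CIs concern the two tail errors separately, and the total coverage error of a symmetric interval may be smaller. Finally, \eqref{alasso} is easy to compute once $U$ is given, but for a general correlated design with $p>n$ we have no fast way to find $U$ from $X$ alone.
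\end{remark}

\section{Proofs}\label{sec5}

\subsection{Notation}

The positive constants $c$ and $C$ may change from line to line and depend only on $a,K,q$ and $\alpha$. We take $n$ to be large throughout.

For the upper bounds we assume $c_0\le1/8$. Then (C.1) gives $\|Z_Jx\|\ge\|U_J'Z_Jx\|/K\ge\|x\|/(2K)$ for $|J|\le3s$. So the eigenvalues of $\Omega$ lie in $[K^{-2},4K^2]$. Also $\Omega_{jj}\ge1/G_{jj}\ge1$. Let $O$ be $\Omega$ with its diagonal set to zero, and put
\[
\xi=t-\theta_S=\Omega Z_S'\ep,\qquad W=\{j\in S:|\theta_j|\le9\lambda\},\qquad
N=\sup_{\|v\|_\infty\le1}\|O_{WW}v\|.
\]
By (C.3), the events $\{j\in W\}$ are independent and have probability at most $\delta=18K\lambda/\sqrt n$. By (C.1),
\begin{equation}\label{ds}
\delta\sqrt s\le C,\qquad \min\{s\delta,\ \lambda\delta\sqrt s,\ \lambda\sqrt\delta\}\le Cr_n .
\end{equation}
Let $\cA$ be the event $\{\|\tilde\theta-\theta\|_\infty\le\lambda,\ \|\xi\|_\infty\le\lambda\}$.

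\subsection{Auxiliary results for the upper bounds}

Conditions (C.1)--(C.3) are in force in this subsection.

\begin{lemma}\label{init}
If $c_0$ is small enough, then $\pr(\cA^c)\le C/n$.
\end{lemma}

\begin{proof}
We construct a fixed point of \eqref{iter} near $\theta$ and show that the iteration converges to it.

Let $Q=U'Z$ and $P=(Q_{SS})^{-1}$. For $j\in S$, let $h_j$ be the $j$th row of $I-P$ and let $\zeta_j=(PU_S'\ep)_j$. For $j\notin S$, let $h_j=Q_{jS}P$ and $\zeta_j=U_j'\ep-h_jU_S'\ep$. By (C.1), $\|h_j\|\le2c_0$, and every $\zeta_j$ and $\xi_j$ is a linear form in $\ep$ of norm at most $2K$. By (C.2) and the choice of $\lambda_0$, with probability at least $1-4/n$,
\begin{equation}\label{noise}
\max(\|\zeta\|_\infty,\|\xi\|_\infty)\le\lambda_0/2 .
\end{equation}

We claim that, with probability at least $1-1/n$,
\begin{equation}\label{rows}
\max_{j\le p}\sum_{i\in W}|h_{ji}|\le\frac12 .
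\end{equation}
Fix $j$ and put $k_0=\lceil5(a+2)\rceil$. At most $n^{1/4}$ entries of $h_j$ exceed $n^{-1/8}$ in modulus. The probability that $k_0$ or more of them lie in $W$ is at most $(n^{1/4}\delta)^{k_0}\le n^{-a-2}$. Outside this event they contribute at most $2c_0k_0$. The contribution of the other entries has mean at most $2c_0\delta\sqrt s$ and variance at most $\delta$. By Bernstein's inequality, it exceeds its mean by more than $1/8$ with probability at most $\exp(-cn^{1/8})$. By \eqref{ds} and a union bound, \eqref{rows} follows if $c_0$ is small.

Assume \eqref{noise} and \eqref{rows}. For $v\in\R^S$, let $u$ equal $\theta_S+\zeta_S-Pv$ on $S$ and zero elsewhere. Direct calculation gives $U_S'(y-Zu)=v$ and
\[
x_j(v):=\{u+U'(y-Zu)\}_j=\theta_j+\zeta_j+h_jv,\qquad 1\le j\le p .
\]
Consider the cube of vectors $v$ supported on $W$ with $\|v\|_\infty\le\lambda_0$. On this cube $|x_j(v)-\theta_j|\le\lambda_0$ for all $j$, so the continuous map $v\mapsto\chi(x_S(v))$ sends the cube into itself. Take a fixed point $v$, by Brouwer's theorem, and let $u^*$ be the corresponding $u$. On $S$ we have $\eta(x(v))=x(v)-v=u^*$. Off $S$ we have $|x_j(v)|\le\lambda_0$, so $\eta(x_j(v))=0$. Therefore
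\[
u^*=\eta\bigl(u^*+U'(y-Zu^*)\bigr),\qquad \|u^*-\theta\|_\infty\le2\lambda_0 .
\]

Now let $x=\eta(u^k+U'(y-Zu^k))$, and let $J$ be the union of $S$ and the supports of $u^k$ and $u^{k+1}$. Since $u^{k+1}$ is a best $s$-sparse approximation of $x_J$ and $\eta$ is $2$-Lipschitz,
\[
\|u^{k+1}-u^*\|\le2\|(x-u^*)_J\|\le4\|I-Q_{JJ}\|\,\|u^k-u^*\|\le\tfrac12\|u^k-u^*\| .
\]
Moreover $u^*_S=P(U_S'y-v)$, so $\|u^*\|\le2K\|y\|+2\lambda_0\sqrt s\le n(1+\|y\|)$. Hence $\|\tilde\theta-u^*\|\le1\le\lambda_0$, and $\cA$ occurs.
\end{proof}

The next lemma shows that the small coefficients interact weakly. Its proof uses the decoupling of Bourgain and Tzafriri (1987) and symmetrization in the manner of Rudelson and Vershynin (2007).

\begin{lemma}\label{sub}
$(\E N^2)^{1/2}\le C\delta\sqrt s$.
\end{lemma}

\begin{proof}
Let $J$ be a uniformly random subset of $S$. Since $O$ has zero diagonal, $O_{WW}$ is four times the average over $J$ of $O_{W\cap J,\,W\setminus J}$, padded with zeros. By convexity it suffices to bound the corresponding norm for a fixed $J$. The sets $W\cap J$ and $W\setminus J$ are independent. Condition on the first, and let $a_j$, $j\in S\setminus J$, be the columns of $O_{W\cap J,\,S\setminus J}$. The norm in question is
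\[
\sup_{\|u\|\le1}\sum_{j\in S\setminus J}\one\{j\in W\}\,|a_j'u| .
\]
For each $u$, the conditional mean of the sum is at most $\delta\sqrt s\,\|O\|$. Let $\epsilon_j$ be independent random signs. By symmetrization and contraction [Ledoux and Talagrand (1991), Lemma 6.3 and Theorem 4.12], the supremum of the centered sum has conditional $L^2$ norm at most
\[
4\Bigl(\E\Bigl\|\sum_j\epsilon_j\one\{j\in W\}a_j\Bigr\|^2\Bigr)^{1/2}\le4\Bigl(\delta\sum_j\|a_j\|^2\Bigr)^{1/2}.
\]
Finally $\E\sum_j\|a_j\|^2\le\delta s\|O\|^2$, and $\|O\|\le C$.
\end{proof}

We now compare the ALASSO with a rule that acts on each oracle coordinate separately. Put
\[
\psi_j(x)=\sgn(x)\min\{|x|/\Omega_{jj},\ (6\lambda-|x|)_+\},\qquad v_j^*=\one\{j\in W\}\,\psi_j(t_j).
\]

\begin{lemma}\label{sep}
On $\cA$, we have $\hat A\subset S$, $S\setminus\hat A\subset W$ and $\hat\theta_S=t-\Omega v$, where $v$ is supported on $W$ and $\|v-v^*\|\le C\lambda N$.
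\end{lemma}

\begin{proof}
The two inclusions are immediate. Let $\omega\in[0,\infty]^S$ be any weights that vanish outside $W$. By convex duality, the minimizer over $u\in\R^S$ of $\frac12\|y-Z_Su\|^2+\sum\omega_j|u_j|$ is $t-\Omega v(\omega)$, where $v(\omega)$ minimizes $\frac12v'\Omega v-t'v$ over the box $\{|v_j|\le\omega_j\}$. Let $v^\circ(\omega)$ be the minimizer over the same box with $\Omega$ replaced by its diagonal $\Omega-O$. Then
\[
v_j^\circ(\omega)=\sgn(t_j)\min\{|t_j|/\Omega_{jj},\ \omega_j\},\qquad \|v^\circ(\omega)\|_\infty\le10\lambda .
\]
The optimality conditions give $(\Omega v-t)'(v^\circ-v)\ge0$ and $\{(\Omega-O)v^\circ-t\}'(v-v^\circ)\ge0$. Their sum is $(v-v^\circ)'\Omega(v-v^\circ)\le(v^\circ-v)'Ov^\circ$. Both vectors are supported on $W$, so
\begin{equation}\label{box}
\|v(\omega)-v^\circ(\omega)\|\le C\|O_{WW}v^\circ_W(\omega)\|\le C\lambda N .
\end{equation}
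It follows also that $\|O_{WW}v_W(\omega)\|\le C\lambda N$.

First take $\omega_j=\infty$ on $S\setminus\hat A$ and $\omega_j=0$ on $\hat A$, which gives $\check\theta$. For $j\in\hat A$ we have $v_j(\omega)=0$ and so $t_j-\check\theta_j=(Ov(\omega))_j$. Hence
\begin{equation}\label{pilot}
\|(t-\check\theta)_{W\cap\hat A}\|\le C\lambda N .
\end{equation}

Next take $\omega=w_S$. These weights vanish outside $W$, because $|\tilde\theta_j|>8\lambda$ for $j\in S\setminus W$. We compare $v_j^\circ(w_S)$ with $v_j^*$ for $j\in W$. If $j\notin\hat A$, then $|t_j|\le3\lambda$ and both equal $t_j/\Omega_{jj}$. If $|\tilde\theta_j|>8\lambda$, then $|t_j|>6\lambda$ and both vanish. Otherwise they differ by at most $|t_j-\check\theta_j|$. The lemma now follows from \eqref{box} and \eqref{pilot}.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{upper}]
The first assertion follows from Lemmas~\ref{init} and~\ref{sep}. The class of convex sets is invariant under invertible linear maps, so we may assume $\Sigma_S=I$. Let $d'$ be a row of $D$ and put $g=\Omega d_S$. Then $\|g\|^2\le\|\Omega\|\,d_S'\Omega d_S\le C$. By Lemma~\ref{sep}, on $\cA$,
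\[
|d'\hat\theta-d_S't|\le|Y|+C\lambda\|g_W\|N,\qquad Y=\sum_{j\in W}g_j\psi_j(\theta_j+\xi_j).
\]

Each $\psi_j$ is a combination of four functions $(x-x_0)_+$ with coefficients of modulus at most two. So, given $\beta$, $Y$ is the difference of two convex functions of $\ep$ with Lipschitz constants at most $C\|g_W\|$. By (C.2), $|Y-\E_\beta Y|\le C\lambda\|g_W\|$ with $\pr_\beta$-probability at least $1-1/n$. Therefore
\begin{equation}\label{close}
\pr_\beta\{|d'\hat\theta-d_S't|>R(\beta)\}\le\pr_\beta(\cA^c)+1/n,
\end{equation}
where $R(\beta)=|\E_\beta Y|+C\lambda\|g_W\|(1+N)$.

We bound $\E R(\beta)$. Put $\kappa=\min(\sqrt\delta,\delta\sqrt s)$. We have $\E\|g_W\|^2\le C\delta$ and $\E\|g_W\|_1\le C\delta\sqrt s$, so $\E\|g_W\|\le C\kappa$. Lemma~\ref{sub}, the Cauchy--Schwarz inequality and \eqref{ds} give $\E\|g_W\|N\le C\delta^{3/2}\sqrt s\le C\kappa$.

It remains to treat the bias $\E_\beta Y=\sum_{j\in S}g_jb_j(\theta_j)$, where
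\[
b_j(x)=\one\{|x|\le9\lambda\}\,\E\psi_j(x+\xi_j),\qquad |b_j|\le3\lambda .
\]
The function $\psi_j$ is odd and supported on $[-6\lambda,6\lambda]$. So $\int_{-9\lambda}^{9\lambda}\psi_j(x+\xi_j)\,dx=0$ unless $|\xi_j|>3\lambda$, and hence $|\int b_j|\le C\lambda^2/n$. On $[-9\lambda,9\lambda]$, the density of $\theta_j$ differs from the constant $f_j(0)/\sqrt n$ by at most $C\lambda/n$. Thus $|\E b_j(\theta_j)|\le C\lambda^3/n\le C\lambda\delta^2$. The terms $b_j(\theta_j)$ are independent with variances at most $9\lambda^2\delta$, so
\[
\E|\E_\beta Y|\le C\lambda\sqrt\delta+C\lambda\delta^2\sqrt s\le C\lambda\sqrt\delta .
\]
The triangle inequality also gives $\E|\E_\beta Y|\le C\lambda\delta\sqrt s$. Altogether $\E R(\beta)\le C\lambda\kappa$. Since $R(\beta)=0$ when $W$ is empty, \eqref{ds} yields
\begin{equation}\label{ER}
\E\min\{1,R(\beta)\}\le C\min(s\delta,\lambda\kappa)\le Cr_n .
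\end{equation}

For a sum of independent centered vectors in $\R^q$ with covariance $I$, the error of the normal approximation over convex sets is at most $Cq^{1/4}$ times the sum of the third absolute moments [Bentkus (2005)]. For $D_S\xi$ this error is at most $CL_n$. Also, the $x$-neighborhood of the boundary of a convex set has standard normal measure at most $Cx$. Apply \eqref{close} to each row of $D$, and let $R_1,\dots,R_q$ be the resulting bounds. Comparing a convex set with its inner and outer parallel sets gives
\[
\Delta_n(\beta)\le C\Bigl[L_n+\pr_\beta(\cA^c)+\frac1n+\sum_{i=1}^q\min\{1,R_i(\beta)\}\Bigr].
\]
Take expectations and use Lemma~\ref{init} and \eqref{ER}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
Let $g$ be the column of $\Omega$ for the first covariate, and let $M=S\setminus\hat A$. On $\cA$ we have $M\subset W$, and the usual identities for nested linear models give
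\begin{align*}
0\le v_S-\hat v&=g_M'(\Omega_{MM})^{-1}g_M\le C\|g_W\|^2,\\
0\le\|y-Z\check\theta\|^2-\|y-Z_St\|^2&=t_M'(\Omega_{MM})^{-1}t_M\le C\lambda^2|W| .
\end{align*}
The quantity $\|y-Z_St\|$ is a convex $1$-Lipschitz function of $\ep$ with mean square $n-|S|$. By (C.2), it lies within $C\lambda$ of $(n-|S|)^{1/2}$ with probability at least $1-1/n$. On the intersection of this event with $\cA$,
\[
|\hat\sigma-1|+|\sqrt{\hat v}-\sqrt{v_S}|\le R'(\beta):=C\bigl(\delta+\lambda^2|W|/n+\|g_W\|^2\bigr).
\]
Since $\lambda^2s\le Cn$, we have $\E R'(\beta)\le C\delta\le Cr_n$. Always $|\hat A|\le s$, so $\hat\sigma\sqrt{\hat v}\le C$. Together with $v_S\ge1$, this proves the bound on $\Lambda_n$.

By \eqref{close}, the endpoints of the interval lie within $C\{R(\beta)+R'(\beta)\}$ of $t_1\pm z_\alpha\sqrt{v_S}$, except with $\pr_\beta$-probability $2\pr_\beta(\cA^c)+2/n$. The last step of the preceding proof now gives the bound on $\E e_n(\beta)$.
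\end{proof}

\subsection{Auxiliary results for the lower bounds}

From now on we assume (C.4), so $S$ is random. The first lemma says that an interval with nearly the oracle's coverage and length has nearly the oracle's endpoints. It is a quantitative form of the Neyman--Pearson argument for interval length [cf.\ Pratt (1961)].

\begin{lemma}\label{eff}
Let $\theta_L\le\theta_U$ be functions of $S$, $y$ and an independent randomization, and let $1/n\le\rho\le1$. If $\pr(\theta_L\le\theta_1\le\theta_U)\ge1-2\alpha-2\rho$ and $\Lambda_n\le1+\rho$, then
\[
\E\min\bigl\{1,(\theta_U-t_1-z_\alpha\sqrt{v_S})^2\bigr\}\le C\rho .
\]
If an estimator satisfies $\E\Delta_n(\beta)\le\rho$, then $\E\min\{1,(\hat\theta_1-t_1)^2\}\le C\rho$.
\end{lemma}

\begin{proof}
Given $S$ and $y$, $\theta_1$ is normal with some mean $\mu$ and with variance $\bar v=\{(G_{SS}+I/n)^{-1}\}_{11}$. We have $\bar v\le v_S\le(1+K/n)\bar v$ and $\E(t_1-\mu)^2=\E(v_S-\bar v)\le C/n$.

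Put $l=(\theta_L-\mu)/\sqrt{\bar v}$, $u=(\theta_U-\mu)/\sqrt{\bar v}$ and $z=z_\alpha$. With $\phi$ the standard normal density,
\[
1-2\alpha-\{\Phi(u)-\Phi(l)\}+\phi(z)(u-l-2z)=\int_{[l,u]\triangle[-z,z]}|\phi(x)-\phi(z)|\,dx .
\]
By the hypotheses, the left side has mean at most $C\rho$. The domain of integration contains either the open interval between $u$ and $z$ or all of $(-z,z)$. So the right side is at least $c\min\{1,(u-z)^2\}$. This proves the first claim. For the second, apply the first to the interval $\hat\theta_1\pm z_\alpha\sqrt{v_S}$ with $\alpha=1/4$.
\end{proof}

The key lemma shows that a statistic close to the oracle's must inherit the bias caused by the small coefficients.

\begin{lemma}\label{key}
Fix $z\in\R$ and $C_1>0$. There are $c,\rho_0,n_0>0$, depending only on $(K,z,C_1)$, with the following property. Let $n\ge n_0$ and $n^{-1/5}\le\rho\le\rho_0$. Let $T$ and $V$ be randomized statistics such that
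\[
\E\min\{1,(T-t_1-z\sqrt{v_S})^2\}\le C_1\rho,\qquad \E\{V-\Phi(z)\}^2\le C_1\rho .
\]
Put $\cE(\beta)=|\pr_\beta(\theta_1\le T)-\E_\beta V|$. Then
\[
\E\,\cE(\beta)\ge c\,r\bigl(m,\sqrt{\log(1/\rho)}\bigr).
\]
If moreover $\rho\to0$ and $m/\sqrt n\to\infty$, then $n^{1/4}\cE(\beta)\to\infty$ in probability.
\end{lemma}

\begin{proof}
In this proof constants may depend on $z$ and $C_1$, and we redefine $\delta$ and $W$. Put
\[
\tau^2=\frac{\log(1/\rho)}{6K},\qquad \delta=\frac\tau{\sqrt n}.
\]
For small $\rho_0$ and large $n$ we have $1\le\tau\le\sqrt{\log n}$ and $\tau^2\delta\le\rho\le1/2$. Let
\[
A=\{j\in\cJ:|\theta_j|>\tau\},\qquad W=\{j\in\cJ:0<|\theta_j|\le\tau\},
\]
and let $\cG$ be the $\sigma$-field generated by $A$ and $\theta_{A^+}$. Given $\cG$, the coefficients $\theta_j$, $j\in\cJ\setminus A$, are independent and symmetric. Each is nonzero with probability at most $\delta$, and has modulus at least $\tau/2$ with probability at least $c\delta$. Write $\gamma_j=\gamma_j(A)$ and
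\[
B=\sum_{j\in\cJ\setminus A}\gamma_j\theta_j .
\]
By (C.4)(i), $\|\gamma\|\le K^2$. So $\E\|\gamma_W\|^2\le C\delta$ and $\E B^2\le C\tau^2\delta$.

\emph{Step 1: comparison with a biased statistic.} Let $t_1'$ be the least squares estimator of $\theta_1$ that uses the columns in $A^+$, and let $v'$ be its variance. Put $T'=t_1'+z\sqrt{v'}$ and $T_0=t_1+z\sqrt{v_S}$. Given $\beta$, $t_1'$ is $N(\theta_1+B,v')$, so
\begin{equation}\label{biased}
\pr_\beta(\theta_1\le T')=\Phi(z+B/\sqrt{v'}).
\end{equation}
The omitted variable formulas are $t_1'-t_1=\gamma_W't_W$ and $v_S-v'=\gamma_W'\Omega_{WW}\gamma_W$. Since the entries of $\theta_W$ have independent symmetric signs, they give $\E(T'-T_0)^2\le C\tau^2\delta\le C\rho$.

Let $0<x\le1$. If $\one\{\theta_1\le T\}\ne\one\{\theta_1\le T'\}$, then $|\theta_1-T_0|\le x$, or $|T-T_0|>x$, or $|T'-T_0|>x$. The variable $\theta_1-T_0$ has a bounded density, so this has probability at most $C(x+\rho/x^2)$. Taking $x=\rho^{1/3}$, we find that
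\[
Y=\one\{\theta_1\le T\}-\one\{\theta_1\le T'\}-V+\Phi(z)
\]
satisfies $\E Y^2\le C\rho^{1/3}$. Note that, given $\cG$, $Y$ is a function of $y$ and the randomization alone.

\emph{Step 2: $\E_\beta Y$ hardly depends on the small coefficients.} Condition on $\cG$ and put $J=\cJ\setminus A$. Since $\|Z_J\|^2\le K$, we can write $\ep=Z_J\zeta+\ep'$, where $\zeta\sim N(0,I/K)$ and $\ep'\sim N(0,I-Z_JZ_J'/K)$ are independent of each other and of $\theta$. Then $y$ depends on $\theta_J$ only through the variables $x_j=\theta_j+\zeta_j$, and the pairs $(\theta_j,x_j)$ are independent.

Consider the operator $f\mapsto\E\{f(x_j)\mid\theta_j\}$ between the two $L^2$ spaces. It preserves constants and means. Let $\varrho\le1$ be its norm on functions of mean zero. Let $p_\vartheta$ be the $N(\vartheta,1/K)$ density, and let $\bar p=\E p_{\theta_j}\ge p_0/2$ be the density of $x_j$. Bounding the norm by the Hilbert--Schmidt norm gives
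\[
\varrho^2\le\int\frac{\E(p_{\theta_j}-\bar p)^2}{\bar p}\le2\,\E\int\frac{(p_{\theta_j}-p_0)^2}{p_0}=2\,\E\bigl(e^{K\theta_j^2}-1\bigr)\le2\delta\rho^{-1/6}.
\]
The operator $f\mapsto\E\{f(x_J)\mid\theta_J\}$ is the tensor product of these operators. Split each factor into constants and functions of mean zero. The product then splits into orthogonal blocks, and each nonconstant block has norm at most $\varrho$. This is the tensorization of maximal correlation [Witsenhausen (1975)]. We conclude that
\[
\operatorname{Var}(\E_\beta Y\mid\cG)\le\varrho^2\,\E(Y^2\mid\cG).
\]
With \eqref{biased} and Step 1, this gives
\begin{equation}\label{decomp}
\cE(\beta)=\bigl|\Phi(z+B/\sqrt{v'})-\Phi(z)+\E(Y\mid\cG)+R\bigr|,\qquad \E R^2\le C\delta\rho^{1/6}.
\end{equation}

\emph{Step 3: the size of $B$.} Put $b=\tau/(2K\sqrt m)$, and let $\nu$ be the number of $j\in\cJ\setminus A$ with $|\gamma_j\theta_j|\ge b$. The event $\{|A|\le3m/4\}$ has probability at least $1/3$. On it, by (C.4)(ii), $\nu$ is conditionally a sum of independent indicators with mean at least $cm\delta$. By the Paley--Zygmund inequality, $\nu\ge c\max(1,m\delta)$ with probability at least $c\min(1,m\delta)$.

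Given $\cG$ and the moduli $|\theta_j|$, $B$ is a sum with independent random signs and variance at least $b^2\nu$. Its fourth moment is at most three times its squared variance, so $|B|\ge b\sqrt\nu/2$ with conditional probability at least $3/16$. Since $\tau\sqrt\delta\le1$,
\begin{equation}\label{sizeB}
\E\min(1,|B|)\ge c\min(1,m\delta)\min\bigl\{1,\ \tau\max(m^{-1/2},\delta^{1/2})\bigr\}\ge c\,r(m,\tau).
\end{equation}

\emph{Step 4: the bound in mean.} Multiply the quantity inside the modulus in \eqref{decomp} by $\sgn B$ and take expectations. The term $\E(Y\mid\cG)$ drops out, because $B$ is symmetric given $\cG$. Also $\pr(B\ne0)\le\min(1,m\delta)$ and $v'\in[1/K,K]$. Hence
\[
\E\,\cE(\beta)\ge c\,\E\min(1,|B|)-C\rho^{1/12}\min(\sqrt\delta,\delta\sqrt m).
\]
As $\tau\ge1$, the last minimum is at most $r(m,\tau)$. By \eqref{sizeB}, the first assertion follows when $\rho_0$ is small.

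\emph{Step 5: the bound in probability.} Suppose that $\rho\to0$ and $m/\sqrt n\to\infty$, and fix $x>0$. Then $m\delta\to\infty$. With probability tending to one, $\nu\ge cm\delta$, $|B|\le1$ and $|R|\le x\tau\sqrt\delta$. If also $\cE(\beta)\le x\tau\sqrt\delta$, then \eqref{decomp} confines $B$ to a $\cG$-measurable interval of length $Cx\tau\sqrt\delta$.

By the theorem of Erd\H os (1945), a sum with independent random signs, in which $\nu\ge1$ terms have modulus at least $b$, falls in any given interval of length $b$ with probability at most $C/\sqrt\nu$. Therefore
\[
\pr\{\cE(\beta)\le x\tau\sqrt\delta\}\le\frac{C(1+x\tau\sqrt\delta/b)}{\sqrt{m\delta}}+o(1)\le Cx+o(1).
\]
Now $\tau\sqrt\delta=\tau^{3/2}n^{-1/4}$, $\tau\to\infty$ and $x$ is arbitrary. This proves the second assertion.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proofs of Theorems~\ref{lower}, \ref{boot} and~\ref{typical}]
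Let $n^{-1/5}\le\rho\le\rho_0$. By Lemma~\ref{eff}, the hypotheses of Lemma~\ref{key} hold in each of the following cases.
\begin{itemize}
\item[(i)] $\E\Delta_n(\beta)\le\rho$. Take $z=0$, $T=\hat\theta_1$ and $V=1/2$. Then $\cE(\beta)\le\Delta_n(\beta)$.
\item[(ii)] $\E\Delta_n(\beta)\le\rho$ and $\E\Delta_n^*(\beta)\le\rho$. Take $z=0$, $T=\hat\theta_1$ and $V=1-\hat H(0)$, so that $\E(V-1/2)^2\le\E|V-1/2|\le2\rho$. The event $\theta_1=\hat\theta_1$ has probability zero, and division by $\hat\sigma$ does not change signs. So $\cE(\beta)\le\Delta_n^*(\beta)$ almost surely.
\item[(iii)] $\Lambda_n\le1+\rho$ and $\E e_n(\beta)\le\rho$. Take $z=z_\alpha$, $T=\theta_U$ and $V=1-\alpha$. Then $\cE(\beta)\le e_n(\beta)$.
\end{itemize}
For large $n$ we have $r(m,\sqrt{\log n})\le n^{-1/5}$, so an expected error above $n^{-1/5}$ already satisfies the claimed bounds. Theorem~\ref{lower} therefore follows from (i) with $\rho=n^{-1/5}$. For Theorem~\ref{boot}, apply (ii) and (iii) with $\rho'=\max(\rho,n^{-1/5})$ in place of $\rho$, and note that $\log(1/\rho')\ge\ell^2/5$. Under the assumptions of Theorem~\ref{typical}, the relevant case holds along some sequence $\rho\to0$, and the second assertion of Lemma~\ref{key} applies.
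\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Bellec, P. C. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. \emph{Bernoulli} \textbf{28} 713--743.

Bentkus, V. (2005). A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.} \textbf{49} 311--323.

Blumensath, T. and Davies, M. E. (2009). Iterative hard thresholding for compressed sensing. \emph{Appl. Comput. Harmon. Anal.} \textbf{27} 265--274.

Bourgain, J. and Tzafriri, L. (1987). Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. \emph{Israel J. Math.} \textbf{57} 137--224.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: Minimax rates and adaptivity. \emph{Ann. Statist.} \textbf{45} 615--646.

Cand\`es, E. J. and Plan, Y. (2009). Near-ideal model selection by $\ell_1$ minimization. \emph{Ann. Statist.} \textbf{37} 2145--2177.

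Chatterjee, A. and Lahiri, S. N. (2013). Rates of convergence of the Adaptive LASSO estimators to the oracle distribution and higher order refinements by the bootstrap. \emph{Ann. Statist.} \textbf{41} 1232--1259.

Das, D., Gregory, K. and Lahiri, S. N. (2019). Perturbation bootstrap in adaptive Lasso. \emph{Ann. Statist.} \textbf{47} 2080--2116.

Erd\H os, P. (1945). On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} \textbf{51} 898--902.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{J. Amer. Statist. Assoc.} \textbf{96} 1348--1360.

Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer, New York.

Javanmard, A. and Montanari, A. (2018). Debiasing the lasso: Optimal sample size for Gaussian designs. \emph{Ann. Statist.} \textbf{46} 2593--2622.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer, Berlin.

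Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: Facts and fiction. \emph{Econometric Theory} \textbf{21} 21--59.

Leeb, H. and P\"otscher, B. M. (2008). Can one estimate the unconditional distribution of post-model-selection estimators? \emph{Econometric Theory} \textbf{24} 338--376.

Li, S. (2020). Debiasing the debiased Lasso with bootstrap. \emph{Electron. J. Stat.} \textbf{14} 2298--2337.

P\"otscher, B. M. (2009). Confidence sets based on sparse estimators are necessarily large. \emph{Sankhy\=a A} \textbf{71} 1--18.

P\"otscher, B. M. and Schneider, U. (2009). On the distribution of the adaptive LASSO estimator. \emph{J. Statist. Plann. Inference} \textbf{139} 2775--2790.

Pratt, J. W. (1961). Length of confidence intervals. \emph{J. Amer. Statist. Assoc.} \textbf{56} 549--567.

Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: An approach through geometric functional analysis. \emph{J. ACM} \textbf{54} Art.~21.

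Talagrand, M. (1996). A new look at independence. \emph{Ann. Probab.} \textbf{24} 1--34.

Tropp, J. A. (2008). On the conditioning of random subdictionaries. \emph{Appl. Comput. Harmon. Anal.} \textbf{25} 1--24.

van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} \textbf{42} 1166--1202.

Verzelen, N. (2012). Minimax risks for sparse regressions: Ultra-high dimensional phenomenons. \emph{Electron. J. Stat.} \textbf{6} 38--90.

Witsenhausen, H. S. (1975). On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} \textbf{28} 100--113.

Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. \emph{Ann. Statist.} \textbf{38} 894--942.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. Ser. B} \textbf{76} 217--242.

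Zou, H. (2006). The adaptive lasso and its oracle properties. \emph{J. Amer. Statist. Assoc.} \textbf{101} 1418--1429.

Zou, H. and Li, R. (2008). One-step sparse estimates in nonconcave penalized likelihood models. \emph{Ann. Statist.} \textbf{36} 1509--1533.

\endgroup
\end{document}
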